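# Absolute dilation of Fourier multipliers by an invariant mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy and Zadeh proved that a unital completely positive Fourier multiplier on an amenable discrete group has an absolute dilation if and only if its Herz–Schur multiplier does. We give a short proof from the definitions. An invariant mean defines a state on any dilation of the Herz–Schur multiplier, and the GNS construction on the centralizer of that state dilates the Fourier multiplier. We also give short proofs of their characterization by unitaries and of their counterexample on $S_3$.

## 1. Introduction

A *tracial von Neumann algebra* $(M,\tau)$ is a von Neumann algebra with a normal semifinite faithful trace. It is *normalized* if $\tau(1)=1$. An *embedding* $J:(P,\tau_P)\to(M,\tau)$ is a normal unital trace preserving $*$-homomorphism. Its conditional expectation $\mathbb E_J:M\to P$ is the adjoint of the induced map $L^1(P)\to L^1(M)$.

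An *absolute dilation* of a map $S:P\to P$ consists of a tracial von Neumann algebra $(M,\tau)$, an embedding $J:P\to M$, and a trace preserving $*$-automorphism $U$ of $M$ such that
$$S^k=\mathbb E_JU^kJ\qquad(k\ge0).$$

Let $G$ be a discrete group with identity $e$ and left regular representation $\lambda$. The algebra $VN(G)$ carries the trace $\tau_G(\lambda_g)=\delta_{g,e}$. The algebra $B=B(\ell^2G)$ carries the usual trace $\operatorname{tr}$ and has matrix units $e_{s,t}$.

A positive definite function $u:G\to\mathbb C$ with $u(e)=1$ defines two normal unital completely positive maps, the Fourier multiplier $M_u$ on $VN(G)$ and the Herz–Schur multiplier $T_u$ on $B$:
$$M_u(\lambda_g)=u(g)\lambda_g,\qquad T_u(e_{s,t})=u(st^{-1})e_{s,t}.$$
Since $\lambda_g=\sum_t e_{gt,t}$, we also have $T_u(\lambda_g)=u(g)\lambda_g$.

**Theorem 1** (Le Merdy–Zadeh [7, Theorem 3.1]). *Let $G$ be a discrete group and let $u:G\to\mathbb C$ be positive definite with $u(e)=1$.*

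*(i) If $M_u$ has an absolute dilation, then so does $T_u$.*

*(ii) If $G$ is amenable and $T_u$ has an absolute dilation, then so does $M_u$.*

### Previous work

Haagerup and Musat [5] proved that factorizability is equivalent to the existence of a dilation for Markov maps. They also characterized the factorizable Schur multipliers on matrix algebras. Duquet and Le Merdy [4] characterized absolutely dilatable Schur multipliers in infinite dimensions, and Chatzinikolaou, Todorov and Turowska [2] extended this to bimodule maps.

The substantial part of Theorem 1 is (ii). The only earlier proof I know is the one in [7], which adapts the transference method of Neuwirth and Ricard [8]. It has four stages:

1. Apply the theorem of [4], in both directions, to obtain a separate dilation over each set of a Følner net.
2. Form the tracial ultraproduct of these dilations.
3. Show that the compressions of $VN(G)$ to the Følner sets define an embedding in the ultraproduct. This uses a normality criterion and an $L^2$ estimate of their failure to be multiplicative.
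4. Recover the dilation identity by a further computation and a limit.

### What is new

The contribution of this note is a simpler proof of (ii), which needs none of these four stages. It works inside the given dilation of $T_u$, where the operators $\lambda_g$ already multiply correctly and only the trace has to be replaced. There are no estimates or error terms. The only tools are an invariant mean and the GNS construction, and no countability or separability is assumed.

Averaging the diagonal of an operator on $\ell^2G$ with an invariant mean is the classical construction of a hypertrace (see Connes [3] and [1, Chapter 6]). The point here is that the same formula, read on a dilation of $T_u$, gives a state invariant under the dilating automorphism. For finite $G$ the argument reduces to the restriction argument of [7, Proposition 4.3].

Part (i) is elementary, and we use the construction of [7] for it. Section 4 gives direct proofs of two further results of [7]. It is not needed for Theorem 1.

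## 2. Preliminaries

By the definition of $\mathbb E_J$, the identity $S^k=\mathbb E_JU^kJ$ says that
$$\tau\big(J(a)\,U^kJ(b)\big)=\tau_P\big(a\,S^k(b)\big)\qquad\big(a\in P\cap L^1(P),\ b\in P\big).\tag{1}$$
For normal $S$, both sides are $L^1$-continuous in $a$ and weak\* continuous in $b$. So it suffices to check (1) when $a,b$ are matrix units if $P=B$, and when $a,b\in\lambda(G)$ if $P=VN(G)$.

We use two textbook facts, recalled with their proofs.

**(F1)** *Let $\omega$ be a tracial state on a unital $C^*$-algebra $A$, with GNS representation $\pi$ and cyclic vector $\xi$. Then $\sigma=\langle\,\cdot\,\xi,\xi\rangle$ is a faithful normal tracial state on $N=\pi(A)''$. Every $\omega$-preserving automorphism $U$ of $A$ induces a $\sigma$-preserving automorphism $\widetilde U$ of $N$ with $\widetilde U\pi=\pi U$.*

Indeed, $\sigma$ is tracial by density. If $y\in N$ and $y\xi=0$, then $\|y\pi(a)\xi\|^2=\sigma(\pi(aa^*)y^*y)=0$ for all $a\in A$, so $y=0$. The automorphism $\widetilde U$ is conjugation by the unitary $\pi(a)\xi\mapsto\pi(U(a))\xi$.

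**(F2)** *Let $g\mapsto v_g$ be a unitary representation of $G$ in a normalized tracial von Neumann algebra $(N,\sigma)$, with $\sigma(v_g)=\delta_{g,e}$. Then $\lambda_g\mapsto v_g$ extends to an embedding $VN(G)\to N$.*

Indeed, the $v_g$ are orthonormal in $L^2(N)$. They span a copy of $\ell^2G$ on which $v_g$ acts as $\lambda_g$. This subspace contains the separating vector $1$, so restriction to it is a trace preserving isomorphism $\{v_g:g\in G\}''\to VN(G)$. Take its inverse.

## 3. Proof of Theorem 1

### Proof of (ii)

Let $(M,\tau,J,U)$ be an absolute dilation of $T_u$. Identify $B$ with $J(B)\subset M$ and put $p_s=e_{s,s}$. Since $G$ is amenable, it has a left invariant mean. This is a state $m$ on $\ell^\infty(G)$ with $m(s\mapsto f(gs))=m(f)$ for all $f$ and $g$.

As $\tau(p_s)=1$, each functional $x\mapsto\tau(p_sx)$ is a state on $M$. Hence so is
$$\omega(x)=m\big(s\mapsto\tau(p_sx)\big),\qquad x\in M.$$

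**Step 1: $\omega$ is $U$-invariant.** The projections $p_s$ and $U(p_s)$ have trace $1$, and (1) gives $\tau(p_sU(p_s))=u(e)=1$. Therefore
$$\tau\big((p_s-U(p_s))^2\big)=1+1-2=0,$$
so $U(p_s)=p_s$. It follows that $\tau(p_sU(x))=\tau(U(p_sx))=\tau(p_sx)$ for every $s$. Thus $\omega\circ U=\omega$.

**Step 2: each $\lambda_g$ lies in the centralizer of $\omega$.** The centralizer is
$$A=\{a\in M:\ \omega(ax)=\omega(xa)\text{ for all }x\in M\}.$$
It is a unital $C^*$-subalgebra of $M$ on which $\omega$ is tracial, and $U(A)=A$ by Step 1. Since $\lambda_gp_s=p_{gs}\lambda_g$, we have
$$\tau(p_s\,x\lambda_g)=\tau(\lambda_gp_s\,x)=\tau(p_{gs}\,\lambda_gx)\qquad(x\in M).$$
Applying $m$ in the variable $s$ gives $\omega(x\lambda_g)=\omega(\lambda_gx)$. So $\lambda_g\in A$.

**Step 3: the GNS construction on $A$ dilates $M_u$.** Apply (1) with the rank one operator $a=p_s\lambda_h^*$ and with $b=\lambda_g$:
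$$\tau\big(p_s\lambda_h^*\,U^k(\lambda_g)\big)=u(g)^k\operatorname{tr}(p_s\lambda_h^*\lambda_g)=\delta_{g,h}\,u(g)^k.$$
The right side does not depend on $s$, so $\omega(\lambda_h^*U^k(\lambda_g))=\delta_{g,h}u(g)^k$.

Apply (F1) to the restrictions of $\omega$ and $U$ to $A$, and put $v_g=\pi(\lambda_g)\in N$. The last identity becomes
$$\sigma\big(v_h^*\,\widetilde U^k(v_g)\big)=\delta_{g,h}\,u(g)^k=\tau_G\big(\lambda_h^*M_u^k(\lambda_g)\big)\qquad(g,h\in G,\ k\ge0).\tag{2}$$
By the case $k=0$ and (F2), there is an embedding $\widetilde J:VN(G)\to N$ with $\widetilde J(\lambda_g)=v_g$. Now (2) is exactly condition (1) for $M_u$. Hence $(N,\sigma,\widetilde J,\widetilde U)$ is an absolute dilation of $M_u$. $\square$

### Proof of (i)

Let $(M,\tau,J,U)$ be an absolute dilation of $M_u$, and put $v_g=J(\lambda_g)$. Note that $\tau(1)=1$. In $(B\,\overline\otimes\,M,\operatorname{tr}\otimes\tau)$ consider the unitary $V=\sum_se_{s,s}\otimes v_s$, and set
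$$J'(a)=V(a\otimes1)V^*,\qquad U'=\mathrm{id}\otimes U.$$
Then $J'$ is an embedding with $J'(e_{s,t})=e_{s,t}\otimes v_{st^{-1}}$, and $U'$ is a trace preserving automorphism.

We check (1) for $T_u$, $J'$ and $U'$, with $a=e_{q,r}$ and $b=e_{s,t}$. Both sides vanish unless $(q,r)=(t,s)$. In that case the left side is
$$\tau\big(v_{st^{-1}}^*\,U^k(v_{st^{-1}})\big)=u(st^{-1})^k,$$
which equals the right side. $\square$

## 4. The characterization and the counterexample

The map $M_u$ is *factorizable* if $M_u=\mathbb E_JJ'$ for two embeddings $J,J'$ of $VN(G)$ in the same tracial von Neumann algebra. The next result contains [7, Corollary 3.2], which is deduced there from Theorem 1 together with theorems of [4] and [5]. Those theorems are not needed.

**Corollary 2.** *For $G$ and $u$ as in Theorem 1, consider the following statements.*

*(a) $M_u$ has an absolute dilation.*

*(b) $M_u$ is factorizable.*

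*(c) There are unitaries $(d_t)_{t\in G}$ in a normalized tracial von Neumann algebra $(N,\sigma)$ with $\sigma(d_s^*d_t)=u(st^{-1})$ for all $s,t\in G$.*

*(d) $T_u$ has an absolute dilation.*

*Then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). If $G$ is amenable, all four are equivalent.*

*Proof.* (a)$\Rightarrow$(b). Take $J'=UJ$.

(b)$\Rightarrow$(c). Let $(N,\sigma)$ be the common target of $J$ and $J'$, which is necessarily normalized. Put $v_g=J(\lambda_g)$ and $w_g=J'(\lambda_g)$, so that $\sigma(v_g^*w_g)=\tau_G(\lambda_g^*M_u(\lambda_g))=u(g)$. The unitaries $d_t=w_t^*v_t$ satisfy
$$\sigma(d_s^*d_t)=\sigma(v_tv_s^*\,w_sw_t^*)=\sigma(v_{st^{-1}}^*w_{st^{-1}})=u(st^{-1}).$$

(c)$\Rightarrow$(d). We use the standard coupling to a tensor shift (compare [6] and [4]). Let $N_\infty=\overline\bigotimes_{j\in\mathbb Z}(N,\sigma)$, with product trace $\sigma_\infty$. Write $y^{(j)}$ for the copy of $y\in N$ in position $j$, and let $\theta$ be the shift $y^{(j)}\mapsto y^{(j+1)}$. On $B\,\overline\otimes\,N_\infty$ define
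$$J(a)=a\otimes1,\qquad D=\sum_se_{s,s}\otimes d_s^{(0)},\qquad U(x)=D^*\,(\mathrm{id}\otimes\theta)(x)\,D.$$
Then $J$ is an embedding and $U$ is a trace preserving automorphism. By induction,
$$U^kJ(e_{s,t})=e_{s,t}\otimes\prod_{j=0}^{k-1}(d_s^*d_t)^{(j)}.$$
Applying $\mathbb E_J=\mathrm{id}\otimes\sigma_\infty$ gives $u(st^{-1})^ke_{s,t}=T_u^k(e_{s,t})$.

For amenable $G$, the implication (d)$\Rightarrow$(a) is Theorem 1(ii). $\square$

Finally, [7, Theorem 5.3] gives a unital completely positive Fourier multiplier on $S_3$ with no absolute dilation. That proof decomposes a $6\times6$ matrix and evaluates a determinant in order to apply a criterion of Haagerup and Musat [5, Corollary 2.3]. The idea behind their criterion can be applied directly.

Realize $S_3$ as the group of the six unitary matrices
$$\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}\qquad(z^3=1).$$
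Inner products are linear in the first variable.

**Proposition 3.** *Let $\eta=(\alpha,\beta)$ with $\alpha>\beta>0$ and $\alpha^2+\beta^2=1$, and let $u(g)=\langle g\eta,\eta\rangle$. Then the unital completely positive map $M_u$ on $VN(S_3)$ has no absolute dilation.*

The choice $\alpha^2=2/3$ gives the example of [7].

*Proof.* Suppose that $M_u$ has an absolute dilation. By Corollary 2, (a)$\Rightarrow$(c), there are unitaries $d_t$ in a normalized $(N,\sigma)$ with $\sigma(d_s^*d_t)=\langle t^{-1}\eta,s^{-1}\eta\rangle$. The orbit of $\eta$ spans $\mathbb C^2$, so $t^{-1}\eta\mapsto d_t$ extends to a linear isometry $L:\mathbb C^2\to(N,\|\cdot\|_2)$. Put $x=L(1,0)$ and $y=L(0,1)$.

Up to scalars of modulus one, the orbit consists of the vectors $(\alpha,z\beta)$ and $(\beta,z\alpha)$ with $z^3=1$. So $\alpha x+z\beta y$ is unitary, which gives
$$\alpha^2x^*x+\beta^2y^*y+\alpha\beta\,(z\,x^*y+\bar z\,y^*x)=1\qquad(z^3=1).$$
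Averaging over $z$ gives $\alpha^2x^*x+\beta^2y^*y=1$. Multiplying by $\bar z$ and then averaging gives $x^*y=0$. In the same way, the unitaries $\beta x+z\alpha y$ give $\beta^2x^*x+\alpha^2y^*y=1$.

Since $\alpha^2\ne\beta^2$, we obtain $x^*x=y^*y=1$. As $N$ is finite, $xx^*=1$. Then $y=xx^*y=0$, which contradicts $y^*y=1$. $\square$

## References

[1] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

[2] A. Chatzinikolaou, I. G. Todorov and L. Turowska, *Absolutely dilatable bimodule maps*, arXiv:2411.08086.

[3] A. Connes, *Classification of injective factors*, Ann. of Math. (2) 104 (1976), 73–115.

[4] C. Duquet and C. Le Merdy, *A characterization of absolutely dilatable Schur multipliers*, Adv. Math. 439 (2024), Paper No. 109492.

[5] U. Haagerup and M. Musat, *Factorization and dilation problems for completely positive maps on von Neumann algebras*, Comm. Math. Phys. 303 (2011), 555–594.

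[6] B. Kümmerer, *Markov dilations on W\*-algebras*, J. Funct. Anal. 63 (1985), 139–177.

[7] C. Le Merdy and S. Zadeh, *Absolute dilation of Fourier multipliers*, arXiv:2502.18011.

[8] S. Neuwirth and É. Ricard, *Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group*, Canad. J. Math. 63 (2011), 1161–1187.
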